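\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand\DD{{\mathcal D}}
\newcommand\DK{{\mathcal D}(K)}
\newcommand\DCK{{\mathcal D}'(K)}
\newcommand\DPi{{\mathcal D}(\Pi)}
\newcommand\DCPi{{\mathcal D}'(\Pi)}
\newcommand\Qpn{{\mathbb Q}_p^n}
\newcommand\Qp{{\mathbb Q}_p}
\newcommand\vphi{\varphi}
\newcommand\fA{{\mathfrak A}}
\newcommand\LL{{\mathcal L}}
\newcommand\supp{\mathop{\rm supp}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\av}[1]{\langle\,#1\,\rangle}

\begin{document}

\centerline{\bf A SHORT CONSTRUCTION OF POLYNOMIAL INTERACTIONS}

\centerline{\bf OVER THE FIELD OF p-ADIC NUMBERS}

\vspace*{0.5truein}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

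{\bf Abstract.}\ We give a short proof of the theorem of Kochubei and
Sait-Ametov that $\exp(-\wick{P(\vphi)}(g))$ has finite moments of all orders,
where $\vphi$ is the $p$-adic free field, $P$ is any polynomial bounded from
below, and $g\ge0$. One Gaussian integration by parts and Jensen's inequality
show that the logarithm of the partition function has an integrable derivative
with respect to the cutoff. Neither hypercontractivity nor estimates of the
Green function are needed. Both free and half-Dirichlet boundary conditions
are covered.

\section{Introduction}
\noindent In Euclidean quantum field theory \cite{GJ,Si}, a polynomial
self-interaction in a finite volume is described by the measure
\begin{equation}\label{measure}
d\mu_g(\vphi)=\frac{\exp\{-\wick{P(\vphi)}(g)\}\,d\mu_0(\vphi)}
{\int\exp\{-\wick{P(\vphi)}(g)\}\,d\mu_0(\vphi)}\,.
\end{equation}
Here $\mu_0$ is a Gaussian measure on a space of distributions, $P$ is a
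polynomial bounded from below, $g\ge0$ is a test function, and the colons
denote the Wick renormalization. This renormalization may destroy the lower
bound, so the problem is to show that the denominator is finite.

Kochubei and Sait-Ametov \cite{KS} solved this problem over $\Qpn$, $n\le4$,
$p\ne2$. Their free covariance is $(A+m^2)^{-1}$, where $A$ is the
pseudo-differential operator with the symbol $|h(\xi)|_p^\alpha$, $h$ is an
anisotropic quadratic form, and $\alpha\ge n/2$. Their main result
(Theorem~3.1 of Ref.~\cite{KS}) is that the exponential in (\ref{measure})
belongs to $L_\rho(\mu_0)$ for every $\rho<\infty$. The proof follows the
method of Nelson \cite{N} and Glimm \cite{G}, which remains the standard one
(see e.g.\ Ref.~\cite{Be}). The cutoff interaction is bounded from below. Its
rate of convergence in $L_2$ is found by estimating powers of the Green
function. Hypercontractivity transfers this rate to high moments, and an
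optimized Chebyshev inequality gives a tail bound, which is then integrated.

Several other methods are known for real and hierarchical fields. Benfatto et
al.\ \cite{B7} integrate out one scale at a time, separating large and small
fields. Barashkov and Gubinelli \cite{BG} combine the Bou\'e--Dupuis formula
with product estimates in Sobolev spaces. Two further works are the closest to
the present one. Huang \cite{H} replaces hypercontractivity by martingale
concentration. He adapts an argument of Lacoin, Rhodes and Vargas \cite{LRV},
in which the cutoff interaction is compared with a martingale that ignores the
increments made while the field is large. Frank \cite{F}, for a quartic
interaction, shows that the contributions of the momentum shells to the
logarithm of the partition function are summable. He uses inequalities for
log-concave measures, a chaining bound for the supremum of the field, and an
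induction on the moments of the interacting field.

In this paper we prove the theorem of Ref.~\cite{KS}, in its full generality,
without any of these tools. Let $Z(t)$ be the partition function with the
momentum cutoff of order $q^t$, and let $s=\deg P$. Then $Z'(t)/Z(t)$ is the
mean, in the {\it interacting\/} measure, of a quantity bounded by $q^{-t}$
times a spatial integral of a polynomial in the field. The interacting measure
has density at most $\exp(Ct^{s/2})$. Hence this mean is bounded, up to a
constant, by the {\it free\/} $L_r$-norm with $r=t^{s/2}$. To estimate that
norm we need only the moments of a single Gaussian variable. They contribute a
power of $t$, which is harmless next to $q^{-t}$. The same differentiation
formula also yields the existence of the Wick powers.

The lower bound on the cutoff interaction, and the use of a moment whose order
depends on the cutoff, go back to Refs.~\cite{N,G}. The differentiation
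formula is a case of the classical change of covariance formula
(Ref.~\cite{GJ}, Chapter~9), and the quantity $D_t$ in it corresponds to the
martingale bracket of Refs.~\cite{LRV,H}. What appears to be new is the
estimate (\ref{key}) of this quantity in the interacting measure, which makes
it unnecessary to treat large fields separately.

The proof occupies Sections 2 and 3 and uses no result of Ref.~\cite{KS}. In
Section~4 we deduce the half-Dirichlet case from the free one.

\section{The free field}
\noindent In this section we recall the setting of Ref.~\cite{KS} and split
the free field into independent scales. Throughout, $m>0$ and $\alpha\ge n/2$
are fixed, and test functions are real. The letter $C$ denotes positive
constants that may depend on the model, $P$ and $g$, but not on $k$, $t$, $r$,
$x$ or the field.

\subsection{Notation}
\noindent The space $\Qpn$ is identified with a local field $K$ (a quaternion
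algebra if $n=4$) with the normalized absolute value $\|\cdot\|$, a prime
element $\beta$, and a residue field of cardinality $q$; see Ref.~\cite{K}. A
ball of radius $q^k$ has Haar measure $q^k$. The Fourier transform is
$\widehat f(\xi)=\int_K\chi(\xi x)f(x)\,dx$, with $\chi$ an additive character
of rank zero, and $\DK$ is the space of locally constant functions with
compact supports.

After a linear change of variables, $A$ becomes the Fourier multiplier $\fA$
with the even symbol
$$a(\xi)=\|\xi\|^{2\alpha/n}\gamma(u_\xi),$$
where $u_\xi=\beta^N\xi$ for $\|\xi\|=q^N$, and $\gamma$ is a strictly
positive, locally constant function on the compact group of units \cite{K}.
Since $\alpha\ge n/2$,
\begin{equation}\label{symbol}
0<w(\xi):=(a(\xi)+m^2)^{-1}\le C(1+\|\xi\|)^{-1}.
\end{equation}
Until Section~4 we use only this inequality and the evenness of $w$.

The free measure $\mu_0$ is the centered Gaussian measure on $\DCK$ with the
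covariance $(f_1,(\fA+m^2)^{-1}f_2)$, where $(\cdot,\cdot)$ is the inner
product of $L_2(K)$. We write $\av{\cdot}$ for the mean with respect to
$\mu_0$, and $\|\cdot\|_r$ for the norm of $L_r(\mu_0)$.

\subsection{Decomposition into scales}
\noindent For $k=1,2,\ldots$ let $\delta_k$ be $q^k$ times the indicator of
the ball $\|x\|\le q^{-k}$, so that $\widehat\delta_k$ is the indicator of the
ball $\|\xi\|\le q^k$. The cutoff field $\vphi_k=\vphi*\delta_k$ is a Gaussian
random function, constant on balls of radius $q^{-k}$. We make the cutoff
continuous by setting
$$\psi_k=\vphi_{k+1}-\vphi_k,\qquad
\vphi_t=\vphi_k+\sqrt{t-k}\;\psi_k\quad(k\le t\le k+1).$$

\begin{lemma}\label{scales}
The field $\psi_k$ is independent of $\vphi_1,\ldots,\vphi_k$. Its covariance
has the form $\Gamma_k(x-y)$, where
\begin{equation}\label{opnorm}
0\le(u,\Gamma_k*u)\le Cq^{-k}(u,u),\qquad u\in\DK.
\end{equation}
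The variance $c_t$ of $\vphi_t(x)$ does not depend on $x$, and
$c_t=c_k+(t-k)\Gamma_k(0)\le Ct$ for $k\le t\le k+1$.
\end{lemma}

\begin{proof}
By the Plancherel equality,
$$\av{\vphi_j(x)\vphi_k(y)}=
\int_{\|\xi\|\le q^{\min(j,k)}}\chi(\xi(x-y))\,w(\xi)\,d\xi.$$
Thus $\psi_k$ is uncorrelated with $\vphi_1,\ldots,\vphi_k$, hence independent
of them, and $\widehat\Gamma_k$ equals $w$ on the sphere $\|\xi\|=q^{k+1}$ and
zero elsewhere. By (\ref{symbol}), $0\le\widehat\Gamma_k\le Cq^{-k}$. This
gives (\ref{opnorm}) and $\Gamma_k(0)=\int\widehat\Gamma_k\,d\xi\le C$. The
assertion about $c_t$ follows by adding variances.
\end{proof}

\section{The Wick polynomials}
\noindent In this section we differentiate with respect to the cutoff. A
single formula will give both the existence of $\wick{P(\vphi)}(g)$ and its
exponential integrability.

\subsection{Dependence on the cutoff}
\noindent Let $P$ be a real polynomial of degree $s$, and let $g\in\DK$. Wick
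ordering with respect to the variance $c_t$ replaces $P$ by
\begin{equation}\label{wick}
P_t(X)=\sum_{0\le j\le s/2}\frac{(-c_t/2)^j}{j!}\,P^{(2j)}(X).
\end{equation}
The cutoff interaction is
$$V_t=\wick{P(\vphi_t)}(g)=\int_K g(x)\,P_t(\vphi_t(x))\,dx,\qquad t\ge1.$$
For $k<t<k+1$ we also put
$$u_t(x)=g(x)\,P_t'(\vphi_t(x)),\qquad
D_t=\tfrac12\,(u_t,\Gamma_k*u_t)\ge0,$$
where primes on $P_t$ denote derivatives in $X$.

\begin{lemma}\label{bounds}
{\rm(a)} If $P$ is bounded from below and $g\ge0$, then $V_t\ge-Ct^{s/2}$.

\noindent{\rm(b)} For any $P$ and $g$, and all $r\ge1$, we have
$\|D_t\|_r\le Cq^{-t}(rt)^s$.
\end{lemma}

\begin{proof}
The polynomial $t^{-s/2}P_t(\sqrt t\,X)$ has the same leading term as $P$.
Since $c_t\le Ct$, its coefficients are bounded uniformly in $t\ge1$. If $P$
is bounded from below, these polynomials therefore have a common lower bound,
which proves (a).

For any $P$, the bound on the coefficients gives $P_t'(X)^2\le C(t+X^2)^s$.
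The variable $\vphi_t(x)$ is Gaussian, so
$\av{\vphi_t(x)^{2j}}=(2j-1)!!\,c_t^j\le(jc_t)^j$. Taking $j=\lceil rs\rceil$
we get $\|P_t'(\vphi_t(x))^2\|_r\le C(rt)^s$. By (\ref{opnorm}) and the
Minkowski inequality,
\[
\|D_t\|_r\le Cq^{-k}\int_K g(x)^2\,\|P_t'(\vphi_t(x))^2\|_r\,dx
\le Cq^{-t}(rt)^s.\qedhere
\]
\end{proof}

\begin{proposition}\label{derivative}
Let $F(v)$ be $v$, $v^2$, or, under the assumptions of
Lemma~{\rm\ref{bounds}(a)}, $e^{-v}$. Then $\av{F(V_t)}$ is continuous on
$[k,k+1]$, and
\begin{equation}\label{formula}
\frac{d}{dt}\av{F(V_t)}=\av{F''(V_t)\,D_t},\qquad k<t<k+1.
\end{equation}
The same holds for the conditional means given $\vphi_1,\ldots,\vphi_k$.
\end{proposition}

\begin{proof}
Cover $\supp g$ by finitely many disjoint balls $O_i$ of radius $q^{-k-1}$
with centers $x_i$. Put $g_i=\int_{O_i}g\,dx$,
$\Gamma_{ij}=\Gamma_k(x_i-x_j)$, and $z_i(t)=\vphi_t(x_i)$. Then
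$V_t=v(t,z(t))$, where $v(t,z)=\sum_i g_iP_t(z_i)$. Consider the operator
$$\LL=\partial_t+\frac12\sum_{i,j}\Gamma_{ij}\,\partial_i\partial_j,\qquad
\partial_i=\partial/\partial z_i.$$
By (\ref{wick}), $\partial_tP_t=-\frac12\Gamma_k(0)P_t''$, so that $\LL v=0$.
For $f=F(v)$ the chain rule now gives
$$\LL f=\frac12F''(v)\sum_{i,j}\Gamma_{ij}\,\partial_iv\,\partial_jv,$$
which equals $F''(V_t)D_t$ at the point $(t,z(t))$.

The function $f$ and its derivatives grow at most polynomially in $z$,
uniformly in $t\in[k,k+1]$; in the exponential case this is because $v$ is
bounded from below. Hence $\av{f(t,z(t))}$ is continuous, and for $k<t<k+1$ it
may be differentiated under the mean. We have
$\dot z_i=\psi_k(x_i)/(2\sqrt{t-k})$, and Gaussian integration by parts in
$\psi_k$ gives
$$\av{\psi_k(x_i)\,\partial_if}
=\sqrt{t-k}\,\sum_j\Gamma_{ij}\av{\partial_i\partial_jf}.$$
Therefore $\frac{d}{dt}\av{f}=\av{\LL f}$, which is (\ref{formula}). By
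independence, the computation is unchanged if $\vphi_1,\ldots,\vphi_k$ are
held fixed and the mean is taken over $\psi_k$ only.
\end{proof}

\subsection{Removal of the cutoff}
\noindent The first two choices of $F$ produce the renormalized polynomial.

\begin{proposition}\label{limit}
For any $P$ and $g\in\DK$, the sequence $V_k$ converges almost surely and in
$L_2(\mu_0)$.
\end{proposition}

\begin{proof}
The conditional form of (\ref{formula}) with $F(v)=v$ shows that $V_k$ is a
martingale. Taking $F(v)=v^2$ and using Lemma~\ref{bounds}(b) with $r=1$, we
find that $\av{V_k^2}\le\av{V_1^2}+C\int_1^\infty q^{-t}t^s\,dt$. A martingale
bounded in $L_2$ converges almost surely and in $L_2$.
\end{proof}

The limit is, by definition, $\wick{P(\vphi)}(g)$; this is the definition of
Ref.~\cite{KS}, with the same cutoff. The third choice of $F$ gives the main
result.

\begin{theorem}\label{main}
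Suppose that the polynomial $P$ is bounded from below and that $g\in\DK$ is
nonnegative. Then
$$\exp\left(-\wick{P(\vphi)}(g)\right)\in
\bigcap_{\rho<\infty}L_\rho(\DCK,d\mu_0).$$
Moreover, $e^{-V_k}$ converges to this function in each of these spaces.
\end{theorem}

\begin{proof}
Let $Z(t)=\av{e^{-V_t}}$. By (\ref{formula}), $Z'(t)=\av{e^{-V_t}D_t}\ge0$ for
non-integer $t$, so that $Z(t)\ge Z(1)>0$. Put $r=t^{s/2}\ge1$. By
Lemma~\ref{bounds}(a), the probability density $\theta_t=e^{-V_t}/Z(t)$
satisfies $\theta_t\le e^{Cr}$. Jensen's inequality for the measure
$\theta_t\,d\mu_0$ and Lemma~\ref{bounds}(b) give
\begin{equation}\label{key}
\frac{Z'(t)}{Z(t)}=\av{\theta_tD_t}\le\av{\theta_tD_t^{\,r}}^{1/r}
\le e^{C}\,\|D_t\|_r\le Cq^{-t}\,t^{\,s+s^2/2}.
\end{equation}
The right-hand side is integrable over $[1,\infty)$. Hence
$\sup_tZ(t)<\infty$.

Replacing $g$ by $\rho g$ we obtain $\sup_k\av{e^{-\rho V_k}}<\infty$ for
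every $\rho>0$. The first assertion follows from Proposition~\ref{limit} and
Fatou's lemma, and the second from uniform integrability.
\end{proof}

Thus the denominator in (\ref{measure}) is finite and positive, and $\mu_g$ is
a probability measure on $\DCK$.

\section{The half-Dirichlet measure}
\noindent In this section we show that the second measure constructed in
Ref.~\cite{KS} requires no new estimate. The reason is that the Dirichlet
condition affects only finitely many modes of the field.

\subsection{Comparison with the free measure}
\noindent Let $\Pi$ be a finite union of balls of radius $q^{-l}$, $l\ge1$,
and let $1_\Pi$ be its indicator. Functions on $\Pi$ are extended by zero. On
$\DPi$ consider the symmetric positive definite operators
$$B=1_\Pi(\fA+m^2),\qquad G=1_\Pi(\fA+m^2)^{-1}.$$
For $k\ge l$ let $\DD_k\subset\DPi$ be the finite-dimensional space of
functions constant on balls of radius $q^{-k}$. The orthogonal projection of
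$\DPi$ onto $\DD_k$ is the convolution with $\delta_k$, which commutes with
$1_\Pi$ and with Fourier multipliers. So $B$ and $G$ preserve $\DD_k$ and its
orthogonal complement $\DD_k^\perp$ in $\DPi$, and they are invertible on
$\DPi=\bigcup_k\DD_k$.

The Dirichlet measure $\mu_0^\Pi$ is the centered Gaussian measure on $\DCPi$
with the covariance $B^{-1}$. The restriction of the free field to $\Pi$ has
the covariance $G$; we keep the notation $\mu_0$ for its law.

\begin{proposition}\label{density}
The measure $\mu_0^\Pi$ has a bounded density with respect to $\mu_0$.
\end{proposition}

\begin{proof}
If $\|\eta\|<\|\xi\|$, then $\|\xi+\eta\|=\|\xi\|$ and
$\|u_{\xi+\eta}-u_\xi\|=\|\eta\|/\|\xi\|$. Since $\gamma$ is locally constant
on a compact set, we can fix $k\ge l$ so large that the function
$w(\xi)1_{\{\|\xi\|>q^k\}}$ is invariant under all shifts by $\eta$ with
$\|\eta\|\le q^l$. This ball contains the support of $\widehat{1_\Pi}$, so the
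corresponding Fourier multiplier commutes with $1_\Pi$. For $f\in\DD_k^\perp$
we have $\widehat f(\xi)=0$ when $\|\xi\|\le q^k$. It follows that
$(\fA+m^2)^{-1}f$ is supported in $\Pi$, whence $BGf=f$. Thus $B^{-1}=G$ on
$\DD_k^\perp$.

For $f\in\DD_k$ and $v=B^{-1}f$, the Cauchy--Schwarz inequality gives
$$(f,v)^2\le\left(f,(\fA+m^2)^{-1}f\right)\left(v,(\fA+m^2)v\right)
=(f,Gf)\,(f,v).$$
Hence $B^{-1}\le G$, that is $B\ge G^{-1}$, on $\DD_k$.

Under either measure, the restrictions of $\vphi$ to $\DD_k$ and to
$\DD_k^\perp$ are independent. The second restriction has the same law in both
cases. The first is represented by the finite-dimensional Gaussian vector
$y=\vphi_k|_\Pi\in\DD_k$. Consequently
\[
\frac{d\mu_0^\Pi}{d\mu_0}
={\rm const}\cdot\exp\left\{-\tfrac12\left(y,(B-G^{-1})y\right)\right\}
\le{\rm const}.\qedhere
\]
\end{proof}

\subsection{The interaction}
\noindent In the half-Dirichlet model the Wick ordering is still taken with
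respect to $\mu_0$. If $g\in\DPi$ and $k\ge l$, then $V_k$ depends only on the
restriction of $\vphi$ to $\Pi$. Combining Proposition~\ref{density} with
Proposition~\ref{limit} and Theorem~\ref{main}, we obtain the following.

\begin{theorem}
Suppose that $P$ is bounded from below and that $g\in\DPi$ is nonnegative.
Then $V_k\to\wick{P(\vphi)}(g)$ in $L_2(\mu_0^\Pi)$, and
$e^{-V_k}\to\exp(-\wick{P(\vphi)}(g))$ in $L_\rho(\mu_0^\Pi)$ for every
$\rho<\infty$. In particular, {\rm(\ref{measure})} with $\mu_0^\Pi$ in place
of $\mu_0$ defines a probability measure on $\DCPi$.
\end{theorem}

By the H\"older inequality, the Schwinger functions of this measure are the
limits of those with the interaction $V_k$, which are finite-dimensional
integrals. Inequalities between the latter, such as those derived from the
Griffiths inequalities in Section~4 of Ref.~\cite{KS}, therefore pass to the
limit.

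\end{document}
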